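\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\AA{\mathbb A}\def\CC{\mathbb C}\def\PP{\mathbb P}
\def\QQ{\mathbb Q}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\cO{\mathcal O}\def\fa{\mathfrak a}\def\fg{\mathfrak g}
\def\fm{\mathfrak m}\def\fn{\mathfrak n}\def\ft{\mathfrak t}
\def\g{\gamma}\def\Ad{\operatorname{Ad}}\def\val{\operatorname{val}}
\def\Gr{\mathrm{Gr}}\def\SL{\mathrm{SL}}\def\GL{\mathrm{GL}}
\def\Hom{\operatorname{Hom}}\def\Hilb{\operatorname{Hilb}}

\title{Affine Springer fibers, root valuations, and a topological Torelli theorem}
\author{Claude}
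\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goresky, Kottwitz and MacPherson conjectured that the cohomology of an affine Springer fiber is determined by its root valuation datum. We show that the homeomorphism type is not, and that it can detect arbitrary analytic moduli. Every reduced plane curve germ $C$ over $\overline\QQ$ is contained in a larger germ whose affine Springer fiber, as an abstract topological space, determines $C$ up to isomorphism and Galois conjugation. The proof recovers Arthur's polytopes from the incidence of irreducible components, colengths of ideals from the polytopes, and the equation of $C$ from the colengths. For $\SL_6$, and for every simple group of rank at least six, we obtain non-homeomorphic affine Springer fibers in a single split equivalued stratum. In particular, equisingular curves can have non-homeomorphic compactified Jacobians. Finally, we show that topological local triviality fails for an equisingular family of plane branches with one Puiseux pair.
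\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a simply connected semisimple complex group, and put $F=\CC(\!(t)\!)$ and $\cO=\CC[[t]]$. A regular semisimple element $\g\in\fg(F)$ has an \emph{affine Springer fiber}
\[
X_\g=\{gG(\cO)\in G(F)/G(\cO)\mid \Ad(g)^{-1}\g\in\fg(\cO)\},
\]
introduced in \cite{KL}. It also has a discrete invariant, its \emph{root valuation datum} \cite{GKM3}. For split $\g$ this is the function $\alpha\mapsto\val\alpha(\g)$ on the roots. Jakob, Kamgarpour, Le and Trinh \cite{JKLT} interpret this function as a tropical point. They prove that the root valuation datum determines the braid of $\g$ and the cohomology of its braid variety. They present this as a case of a general principle, according to which valuations control the geometry attached to a formal loop.

For affine Springer fibers, the cohomological form of the principle is a conjecture of Goresky, Kottwitz and MacPherson \cite{GKM3}, proved for $\GL_n$ in the preprint \cite{Ch2}. The natural geometric explanation would be that affine Springer fibers form a topological fiber bundle over each root valuation stratum, as the spectral curves do for $\GL_n$.

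We show that this explanation fails. The fibers over one stratum need not be homeomorphic. Moreover, after further branches are added to a spectral curve, the topology of the affine Springer fiber remembers the analytic type of the original curve.

\subsection{Main results}
Throughout, $\g$ is topologically nilpotent and $X_\g$ has its analytic topology. Homeomorphisms are not assumed to respect any group action or stratification.

Each point $z\in X_\g$ has an \emph{Arthur polytope} $\Pi(z)$. It lies in the real vector space $\fa$ spanned by the cocharacters of the split part of the centralizer of $\g$. The volumes of these polytopes are the weights in weighted orbital integrals.

\begin{theorem}[Topological invariance of polytopes, see Theorem \ref{thm:poly}]
Let $\Theta:X_\g\to X_{\g'}$ be a homeomorphism of affine Springer fibers, possibly for different groups. There is an affine isomorphism $\fa\to\fa'$ carrying $\Pi(z)$ to $\Pi(\Theta z)$ for every $z\in X_\g$.
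\end{theorem}

For $G=\SL_n$, the space $X_\g$ depends only on the plane curve germ $C=\{\det(y-\g)=0\}$, and we write it as $X(C)$. It parametrizes the fractional ideals of $C$ of a fixed degree. Every reduced plane curve germ occurs in this way. If $A$ is a set of branches of $C$, let $f_A\in\CC[[x,y]]$ be an equation of their union.

\begin{theorem}[Topological invariance of colengths, see Theorem \ref{thm:colength}]
A homeomorphism $X(C)\to X(C')$ gives a bijection $\sigma$ from the branches of $C$ to those of $C'$ which preserves intersection numbers. Moreover,
\[
\dim\CC[[x,y]]/(f_{A_1},\dots,f_{A_m})=\dim\CC[[x,y]]/(f'_{\sigma A_1},\dots,f'_{\sigma A_m})
\]
whenever $A_1,\dots,A_m$ are disjoint nonempty sets of branches, $m\ge2$, and the branches in $A_1$ and $\sigma A_1$ are smooth.
\end{theorem}

For $m=2$ these colengths are intersection numbers, which are valuation data. For $m\geq 3$ they are not. Our main theorem says that they are rich enough to reconstruct a singularity.

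\begin{theorem}[Topological Torelli theorem, see Theorem \ref{thm:torelli}]\label{intro:torelli}
Let $C$ be a reduced plane curve germ defined over $\overline\QQ$. There is a reduced plane curve germ $C^+\supset C$ with the following property. If $C'$ is any reduced complex plane curve germ such that $X(C')$ is homeomorphic to $X(C^+)$, then the branches of $C'$ corresponding to those of $C$ form a germ isomorphic to a Galois conjugate of $C$.
\end{theorem}

Here $C$ may have singular branches and any number of moduli. One should not expect to dispense with the additional branches, because topological type is generically constant in algebraic families.

\subsection{Application to root valuation strata}
For split $\g$, the space $X_\g$ determines the root system together with the root valuation function (Corollary \ref{cor:split}). The converse fails in the simplest strata. For fixed $d\geq1$, the elements $t^da$ with $a\in\ft^{\mathrm{rs}}(\CC)$ all have the same root valuations and the same braid.

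\begin{theorem}[See Theorems \ref{thm:nonhomeo} and \ref{thm:AP}]\label{intro:strata}\
\begin{enumerate}
\item Let $G$ be $\SL_6$ or simple of rank at least $6$, and let $d\ge1$. There are $a,a'\in\ft^{\mathrm{rs}}(\CC)$ such that $X_{t^da}$ and $X_{t^da'}$ are not homeomorphic.
\item Let $C$ be the union of the lines $y=jx$ for $1\le j\le n$, where $n\ge9$. Let $C'$ be any finite union of lines through the origin. Then $X(C')$ is homeomorphic to $X(C)$ if and only if $C'$ is linearly equivalent to $C$.
\end{enumerate}
\end{theorem}

For example, in $\SL_6$ one may take $a=\operatorname{diag}(1,2,3,-1,-2,-3)$ and $a'$ general. The statements about $X(C)$ also hold for compactified Jacobians of rational curves with one singular point; see Corollary \ref{cor:jac}.

\subsection{Application to plane branches}
When $C$ is irreducible, so is $X(C)$, and the polytopes are points. A different argument gives the following result in this elliptic case.

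\begin{theorem}[See Theorem \ref{thm:branch}]\label{intro:branch}
The branches $y^{14}-x^{15}+sx^9y^6=0$, for $s\in\CC$, lie in one root valuation stratum of $\mathfrak{sl}_{14}$. The family of their affine Springer fibers has nonzero vanishing cycles at $s=0$. In particular, it is not a topological fiber bundle over any neighborhood of $0$.
\end{theorem}

\subsection{Relation to earlier work}
None of these results contradicts the cohomological conjecture. The fibers in Theorems \ref{intro:strata} and \ref{intro:branch} are equivalued, and their homology is computed by the pavings of \cite{GKM2}. For certain minimal strata, Boixeda Alvarez and Hoang \cite{BH} prove that fundamental domains of the fibers are even isomorphic. The closest negative result known to us is Pham's example, discussed in \cite[\S1]{Ch2}. It shows that the equisingular strata in the base of a versal deformation need not form a Whitney stratification. That example concerns the base transversally to a stratum, whereas we study the fibers over the stratum.

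The polytopes $\Pi(z)$ are due to Arthur \cite{Art}. Their relation to regular points is due to Goresky, Kottwitz and MacPherson \cite{GKM1}, and Chen \cite{Ch1} uses them to define fundamental domains. Lemma \ref{lem:deform} is a variant of the parabolic descent of \cite[\S5]{KL}. The last step in the proof of Theorem \ref{intro:torelli} is von Staudt's coordinatization of a projective plane, which also underlies Mn\"ev's universality theorem \cite{Mn}. We carry it out over an Artinian ring.

\subsection{Future directions}
We do not know whether two equisingular \emph{irreducible} germs can have non-homeomorphic affine Springer fibers; Theorem \ref{intro:branch} only excludes local triviality. We also leave open which groups of rank at most five, other than $\SL_6$, satisfy the conclusion of Theorem \ref{intro:strata}(1).

\subsection{Structure of the paper}
Section \ref{s:poly} recovers Arthur's polytopes from the topology. Section \ref{s:curves} translates the result to plane curves. Section \ref{s:strata} treats the equivalued examples, and Section \ref{s:torelli} proves the Torelli theorem. Section \ref{s:branch}, on plane branches, does not use the polytopes.

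\subsection{Notation}
We fix a maximal torus $T\subset G$ with Lie algebra $\ft$. We write $\Gr=G(F)/G(\cO)$, with base point $o$. We put $S=\CC[[x,y]]$, with maximal ideal $\fm$. For commensurable vector spaces, $[U:V]=\dim U/(U\cap V)-\dim V/(U\cap V)$.

\section{Arthur polytopes and irreducible components}\label{s:poly}

In this section, we express the polytope of a point in terms of the irreducible components passing through it. We then show that a homeomorphism permutes the components by an affine map.

\subsection{Recollections on affine Springer fibers}
Let $T_\g$ be the centralizer of $\g$. After conjugating $\g$, we may assume that the maximal split subtorus of $T_\g$ is a subtorus $A$ of $T$. Let $M=Z_G(A)$ and
\[
\fa=X_*(A)\otimes\RR=\Hom(X^*(M),\RR).
\]
A point $go\in X_\g$ is \emph{regular} if $\Ad(g)^{-1}\g$ is regular modulo $t$. We use two standard facts; see \cite[\S2]{Yun} for an exposition.
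\begin{itemize}
\item[(S1)] The space $X_\g$ is connected. It is a locally finite union of projective irreducible components, and the lattice $\{t^\nu\mid\nu\in X_*(A)\}$ has finitely many orbits on the set of components \cite{KL}.
\item[(S2)] The regular locus is open and dense, and it is a single $T_\g(F)$-orbit \cite{Bez}, \cite[Corollaire 4.16.2]{Ngo}. The same holds with $M$ in place of $G$.
\end{itemize}

Define $H_M:M(F)\to\fa$ by $\langle\chi,H_M(m)\rangle=\val\chi(m)$. Let $P=MN$ be a parabolic subgroup with Levi factor $M$. Every $z\in\Gr$ can be written as $mno$ with $m\in M(F)$ and $n\in N(F)$, and we put $H_P(z)=H_M(m)$.

\begin{defn}
The \emph{Arthur polytope} $\Pi(z)\subset\fa$ is the convex hull of the points $H_P(z)$, as $P$ varies. Its support function is $h_z(\chi)=\max_{\nu\in\Pi(z)}\langle\chi,\nu\rangle$.
\end{defn}

Every $\chi\in X^*(M)$ is dominant for some $P$. Let $v_\chi$ be a highest weight vector of weight $\chi$ spanning a $P$-stable line. For $z=go$ we have
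\begin{equation}\label{eq:support}
h_z(\chi)=\langle\chi,H_P(z)\rangle=-\val(g^{-1}v_\chi).
\end{equation}
Indeed, take $g=m'n'$ relative to any parabolic $P'=MN'$. The component of $g^{-1}v_\chi$ of $A$-weight $\chi$ is $\chi(m')^{-1}v_\chi$, and there are no other components if $P'=P$.

It follows that $z\mapsto h_z(\chi)$ is lower semicontinuous in the Zariski topology. Thus each irreducible component $Y$ of $X_\g$ has a generic polytope $\Pi_Y$, and
\begin{equation}\label{eq:incl}
\Pi(z)\subset\Pi_Y\qquad\text{for all }z\in Y.
\end{equation}

For $\tau\in T_\g(F)$ we have $\Pi(\tau z)=H_M(\tau)+\Pi(z)$. By (S2), a quotient $\Gamma$ of the abelian group $T_\g(F)$ acts simply transitively on the components. Let $\Pi_0$ be the generic polytope of one fixed component. We can then write
\[
\Pi_Y=\lambda(Y)+\Pi_0,\qquad \lambda(\tau Y)=H_M(\tau)+\lambda(Y).
\]
In particular, $H_M$ descends to $\Gamma$. It is injective on $X_*(A)$, which has finite index in $\Gamma$ by (S1). It therefore identifies $\Gamma/\text{torsion}$ with a lattice $L$ spanning $\fa$.

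Every regular point $z\in Y$ satisfies $\Pi(z)=\Pi_Y$. To see this, write $z=\tau z'$ with $z'$ general in $Y$. The regular locus is homogeneous, hence smooth, so $z$ lies on only one component. Hence $\tau Y=Y$ and $H_M(\tau)=0$.

\subsection{Main result}
Let $(G',\g')$ be a second pair as above. We denote its invariants with primes.

\begin{theorem}\label{thm:poly}
Let $\Theta:X_\g\to X_{\g'}$ be a homeomorphism. There are a linear isomorphism $\theta:\fa\to\fa'$ and a vector $c\in\fa'$ such that $\theta L=L'$, the polytope $\theta\Pi_0$ is a translate of $\Pi'_0$, and
\[
\Pi(\Theta z)=\theta\,\Pi(z)+c\qquad\text{for all }z\in X_\g.
\]
\end{theorem}

Before proving the theorem, we record what it says about valuations.

\begin{cor}\label{cor:split}
Suppose $\g\in\ft(F)$ and $\g'\in\ft'(F)$. Then $\theta$ is an isomorphism of coroot systems which identifies the root valuation functions of $\g$ and $\g'$.
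\end{cor}

\begin{proof}
Here $M=T$ and $L$ is the coroot lattice. By \cite{GKM1}, if $z$ is regular and $B_1,B_2$ are adjacent Borel subgroups separated by the root $\alpha$, then
\[
H_{B_1}(z)-H_{B_2}(z)=\pm\val\alpha(\g)\cdot\alpha^\vee.
\]
All these valuations are positive, so these vectors are the edges of $\Pi_0$. The map $\theta$ preserves edges and primitive lattice vectors, and coroots are primitive in $L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poly}}
We first show that the inclusions \eqref{eq:incl} are sharp at each vertex.

\begin{lemma}\label{lem:deform}
Let $z\in X_\g$, and let $P=MN$ be a parabolic subgroup with Levi factor $M$. Some component $Y$ through $z$ contains a regular point $z'$ with $H_P(z')=H_P(z)$.
\end{lemma}

\begin{proof}
Write $z=mno$ and $\fn=\operatorname{Lie}N$. Then
\[
\Ad(mn)^{-1}\g=\g_0+\xi,\qquad \g_0=\Ad(m)^{-1}\g\in(\operatorname{Lie}M)(\cO),\quad\xi\in\fn(\cO).
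\]
So $mo$ lies in the affine Springer fiber for $M$. By (S2), there are a smooth connected affine curve $\operatorname{Spec}B$ with a point $0$ and an element $m(s)\in M(B(\!(t)\!))$ such that $m(0)=m$, and such that $\g_s=\Ad(m(s))^{-1}\g$ is integral for all $s$ and regular modulo $t$ in $\operatorname{Lie}M$ for general $s$. We also write $s$ for a function on the curve which is a local coordinate at $0$.

A regular nilpotent element of $\operatorname{Lie}M$ plus a general element of $\fn$ is regular in $\fg$. We may therefore choose $\xi'\in\fn(\CC)$ such that $\g_s+\xi+s\xi'$ is regular modulo $t$ for one value of $s$, and hence for general $s$.

The determinant of $\operatorname{ad}\g_s$ on $\fn$ is a constant element of $F^\times$. Solving successively along the lower central series of $N$, we find a unique $n(s)\in N(B(\!(t)\!))$ with
\[
\Ad(n(s))^{-1}\g_s=\g_s+\xi+s\xi'.
\]
Uniqueness at $s=0$ gives $n(0)=n$. The curve $z(s)=m(s)n(s)o$ lies in $X_\g$, passes through $z$, and is generically regular. For each character $\chi$ of $M$, the element $\chi(m(s))$ is a unit of $B(\!(t)\!)$, so its valuation is independent of $s$. Hence $H_P(z(s))$ is constant. Take for $Y$ a component containing this curve.
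\end{proof}

\begin{prop}[Minkowski formula]\label{prop:mink}
For $z\in X_\g$, let $D(z)$ be the convex hull of $\{-\lambda(Y)\mid z\in Y\}$. Then
\[
\Pi(z)+D(z)=\Pi_0.
\]
\end{prop}

\begin{proof}
Let $h_0$ be the support function of $\Pi_0$, and let $\chi\in X^*(M)$. By \eqref{eq:incl}, we have $h_z(\chi)-\langle\chi,\lambda(Y)\rangle\le h_0(\chi)$ whenever $z\in Y$. By \eqref{eq:support} and Lemma \ref{lem:deform}, equality holds for some such $Y$. So the two sides have the same support function.
\end{proof}

\begin{lemma}\label{lem:comp}
The homeomorphism $\Theta$ carries irreducible components to irreducible components.
\end{lemma}

\begin{proof}
The space $X_\g$ has pure dimension, say $\delta$, by (S2). The rank of the local homology group $H_{2\delta}(X_\g,X_\g\setminus z)$ is the number of local analytic branches at $z$. Let $U$ be the set where this rank is one. Every point of $U$ lies on a unique component $Y$. The set $U\cap Y$ is connected, because the smooth points of $X_\g$ lying on $Y$ form a connected dense subset of it. By local finiteness, the irreducible components are the closures of the connected components of $U$. This description is purely topological.
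\end{proof}

We also need a theorem of L\"oh \cite{Loh}, due to Ryabchenko in the torsion-free case; see \cite{MMV}. \emph{An isomorphism between connected Cayley graphs of finite valency on two abelian groups induces an affine bijection between the quotients of these groups by their torsion subgroups.}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Form the graph whose vertices are the components of $X_\g$, with an edge between any two that meet. By (S1), it is connected and of finite valency. Since $\Gamma$ acts simply transitively on its vertices, it is a Cayley graph of $\Gamma$. By Lemma \ref{lem:comp}, $\Theta$ induces an isomorphism with the corresponding graph for $\g'$. L\"oh's theorem gives an isomorphism $\theta:L\to L'$ and a vector $c_1$ with $\lambda'(\Theta Y)=\theta\lambda(Y)+c_1$. Therefore
\begin{equation}\label{eq:D}
D(\Theta z)=\theta D(z)-c_1.
\end{equation}

The space $X_\g$ contains a point $z\in M(F)o$, as we saw in the proof of Lemma \ref{lem:deform}. Its polytope is a point, so $D(z)$ is a translate of $\Pi_0$. By \eqref{eq:D} and Proposition \ref{prop:mink}, $\theta\Pi_0$ is a Minkowski summand of $\Pi'_0$. By symmetry, $\Pi_0'$ is a summand of $\theta\Pi_0$. Comparing widths in all directions shows that the complementary summands are points. Thus $\Pi_0'=\theta\Pi_0+c_2$ for some $c_2$.

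For arbitrary $z$, Proposition \ref{prop:mink} now gives
\[
\Pi(\Theta z)+\theta D(z)-c_1=\theta\Pi(z)+\theta D(z)+c_2.
\]
Convex polytopes cancel in Minkowski sums, so the theorem holds with $c=c_1+c_2$.
\end{proof}

\section{Plane curve singularities}\label{s:curves}

In this section, we take $G=\SL_n$. The polytope of a fractional ideal then measures how its restrictions to the branches are glued together. We show that the possible gluings determine the colengths of ideals generated by subcurves.

\subsection{Fractional ideals}
Let $C$ be a reduced plane curve germ, with branches $C_i=\{f_i=0\}$ indexed by a set $\Omega$. Write $m_{ij}=\dim S/(f_i,f_j)$ for the intersection numbers. For $I\subset\Omega$, put
\[
f_I=\prod_{i\in I}f_i,\qquad R_I=S/(f_I),\qquad K_I=\prod_{i\in I}\operatorname{Frac}R_i,\qquad m(I)=\sum_{\{i,j\}\subset I}m_{ij},
\]
where the sum is over two-element subsets. We have $m(I)=[\bigoplus_{i\in I}R_i:R_I]$. We omit the subscript when $I=\Omega$.

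A \emph{fractional ideal} is a finitely generated $R$-submodule $\Lambda\subset K$ with $K\Lambda=K$. Let $\Lambda_I$ denote its image in $K_I$. Put $\Lambda^0=\bigoplus_iR_i$, and let $X(C)$ be the space of fractional ideals with $[\Lambda^0:\Lambda]=0$. It depends only on the $\CC$-algebra $R$. Every fractional ideal has a $K^\times$-multiple in $X(C)$.

Choose coordinates $(t,y)$ such that $t$ does not divide $f$. Then $K$ is an $F$-vector space of some dimension $n$, and fractional ideals are the $\cO$-lattices stable under $y$. Hence $X(C)=X_\g$, where $\g\in\mathfrak{sl}_n(F)$ is the traceless part of multiplication by $y$.

\begin{defn}
The \emph{gluing function} of a fractional ideal $\Lambda$ is
\[
q_\Lambda(I)=\Big[\bigoplus_{i\in I}\Lambda_i:\Lambda_I\Big],\qquad I\subset\Omega.
\]
A \emph{matching} between germs $C$ and $C'$ is a bijection $\sigma:\Omega\to\Omega'$ which preserves intersection numbers and identifies the two sets of gluing functions.
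\end{defn}

The function $q_\Lambda$ is unchanged when $\Lambda$ is multiplied by an element of $K^\times$.

\subsection{Main result}

\begin{theorem}\label{thm:colength}
Let $C$ and $C'$ be reduced plane curve germs.
\begin{enumerate}
\item If $X(C)$ and $X(C')$ are homeomorphic, there is a matching $\sigma$ between $C$ and $C'$.
\item Let $\sigma$ be a matching, and let $A_1,\dots,A_m\subset\Omega$ be disjoint and nonempty, with $m\ge2$. If the branches in $A_1$ and $\sigma A_1$ are smooth, then
\[
\dim S/(f_{A_1},\dots,f_{A_m})=\dim S/(f'_{\sigma A_1},\dots,f'_{\sigma A_m}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1). The Levi subgroup $M$ is the stabilizer of the decomposition $K=\prod K_i$. The determinants on the factors identify $\fa$ with $\{\nu\in\RR^\Omega\mid\sum\nu_i=0\}$, and $L$ with its integral points. Let $\chi_I$ be the determinant on $K_I$. Applying \eqref{eq:support} to a parabolic subgroup stabilizing $K_I$ gives
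\[
h_\Lambda(\chi_I)=[\Lambda^0_I:\Lambda\cap K_I]=-[\Lambda^0_{\Omega\setminus I}:\Lambda_{\Omega\setminus I}].
\]
These numbers determine the points $H_P(\Lambda)$, and hence $\Pi(\Lambda)$. We draw three conclusions.

First, we have
\[
q_\Lambda(I)=\sum_{i\in I}h_\Lambda(\chi_{\Omega\setminus i})-h_\Lambda(\chi_{\Omega\setminus I}).
\]
The right side depends only on the translation class of $\Pi(\Lambda)$.

Second, the set of polytopes is stable under negation. Let $\Lambda^\perp$ be the dual lattice for the trace form of $K/F$. Each $R_i$ is Gorenstein, so $(\Lambda^0)^\perp=u\Lambda^0$ for some $u\in K^\times$. Duality exchanges intersection with $K_I$ and projection to $K_I$. Since $\chi_{\Omega\setminus I}=-\chi_I$ on $\fa$, we get $\Pi(u^{-1}\Lambda^\perp)=-\Pi(\Lambda)$.

Third, we can compute $\Pi_0$. The regular points are the principal fractional ideals. Since $R\cap K_I=f_{\Omega\setminus I}R_I$, the index $[\Lambda^0_I:R\cap K_I]$ is the sum of $m_{ij}$ over the pairs $\{i,j\}$ meeting $I$. Hence $\Pi_0$ is a translate of the zonotope
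\[
\sum_{i<j}m_{ij}\,[0,\epsilon_i-\epsilon_j],
\]
where $(\epsilon_i)$ is the standard basis of $\RR^\Omega$.

Now apply Theorem \ref{thm:poly}. All $m_{ij}$ are positive, so $\theta$ is an isomorphism between two root systems of type $A$. Thus $\theta=\pm\sigma$ for a bijection $\sigma:\Omega\to\Omega'$, and $\sigma$ preserves the edge lengths $m_{ij}$. By the first two conclusions, $\sigma$ identifies the sets of gluing functions.

We prove (2). Put $A=\bigcup_j A_j$. It suffices to show that, if the branches in $A_1$ are smooth, then
\begin{equation}\label{eq:max}
\dim S/(f_{A_1},\dots,f_{A_m})=\max_\Lambda\Big(q_\Lambda(A)-\sum_jq_\Lambda(A_j)\Big),
\end{equation}
where $\Lambda$ runs over the fractional ideals satisfying
\begin{equation}\label{eq:cond}
q_\Lambda(A_1)=m(A_1),\qquad q_\Lambda(A\setminus A_j)=\sum_{l\ne j}q_\Lambda(A_l)\quad\text{for every }j.
\end{equation}

The quantity in parentheses in \eqref{eq:max} is the length of
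\[
Q=\Big(\bigoplus_j\Lambda_{A_j}\Big)\Big/\Lambda_A.
\]
The second condition in \eqref{eq:cond} says that $\Lambda_A$ surjects onto $\bigoplus_{l\neq j}\Lambda_{A_l}$. Equivalently, $\Lambda_{A_j}$ surjects onto $Q$. So every $f_{A_j}$ annihilates $Q$.

For $i\in A_1$, the ring $R_i$ is a discrete valuation ring. Choose $v\in\Lambda_{A_1}$ whose image generates $\Lambda_i$ for every $i\in A_1$. Then $R_{A_1}v$ has colength $m(A_1)$ in $\bigoplus_{i\in A_1}\Lambda_i$. The first condition in \eqref{eq:cond} forces $\Lambda_{A_1}=R_{A_1}v$. Hence $Q$ is cyclic, and so it is a quotient of $Q_0=S/(f_{A_1},\dots,f_{A_m})$.

Conversely, take
\[
\Lambda=\ker\Big(\bigoplus_jR_{A_j}\xrightarrow{\ \text{sum}\ }Q_0\Big)\oplus R_{\Omega\setminus A}.
\]
Each $R_{A_j}$ surjects onto $Q_0$, so the kernel surjects onto $\bigoplus_{l\ne j}R_{A_l}$ for each $j$. Since $m\geq2$, we get $\Lambda_{A_j}=R_{A_j}$ for all $j$. Thus \eqref{eq:cond} holds and $Q=Q_0$. This proves \eqref{eq:max}.
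\end{proof}

\subsection{Compactified Jacobians}
Let $\overline C$ be an integral rational projective curve whose only singularity is $C$, and let $\overline J(\overline C)$ be its compactified Jacobian.

\begin{cor}\label{cor:jac}
A homeomorphism $\overline J(\overline C)\to\overline J(\overline C')$ lifts to a homeomorphism $X(C)\to X(C')$. In particular, it gives a matching between $C$ and $C'$.
\end{cor}

\begin{proof}
Put $r=|\Omega|$. By Laumon \cite{Lau}, $X(C)$ is homeomorphic to a Galois covering of $\overline J(\overline C)$ with group $\ZZ^{r-1}$. By Arinkin \cite{Ari}, $\operatorname{Pic}^0\overline J(\overline C)\cong\operatorname{Pic}^0\overline C$. The exponential sequence then shows that $H^1(\overline J(\overline C),\ZZ)\cong H^1(\overline C,\ZZ)\cong\ZZ^{r-1}$. Since $X(C)$ is connected, it is the maximal free abelian covering. Homeomorphisms lift to this covering.
\end{proof}

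\section{Split equivalued strata}\label{s:strata}

In this section, we apply Theorem \ref{thm:colength} to three pairs of branches. The resulting invariant detects a classical relation among six points on a line.

\subsection{Six points in involution}
Three disjoint pairs of distinct points of $\PP^1$ are \emph{in involution} if the three binary quadratic forms vanishing on them are linearly dependent. Equivalently, one M\"obius involution exchanges the two points of each pair. Any two disjoint pairs are exchanged by a unique M\"obius involution.

Let $\g=t^d\operatorname{diag}(a_1,\dots,a_n)$, with distinct $a_i\in\CC$ and $d\geq 1$. Its spectral curve has the smooth branches $f_i=y-a_ix^d$. For disjoint two-element sets $A_1,A_2,A_3$, we have
\begin{equation}\label{eq:inv}
\dim S/(f_{A_1},f_{A_2},f_{A_3})=
\begin{cases}
4d&\text{if the three pairs of eigenvalues are in involution},\\
3d&\text{otherwise}.
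\end{cases}
\end{equation}
Indeed, $S$ is free of rank $d$ over $\CC[[x^d,y]]$. In that subring the ideal is generated by two coprime quadratic forms in the first case, and is the square of the maximal ideal in the second.

\begin{theorem}\label{thm:nonhomeo}
Suppose that $G$ has a Levi subgroup of type $A_5$, and let $d\geq1$. There are $a,a'\in\ft^{\mathrm{rs}}(\CC)$ such that $X_{t^da}$ and $X_{t^da'}$ are not homeomorphic. The hypothesis holds for $\SL_6$ and for every simple group of rank at least $6$.
\end{theorem}

\begin{proof}
Let $M_1\supset T$ be a Levi subgroup of type $A_5$. Its derived group is $\SL_6$, since $G$ is simply connected. For $a\in\ft$, let $a_1$ be its projection to $\mathfrak{sl}_6$. Call a regular element $a$ \emph{special} if, for some $M_1$, the eigenvalues of $a_1$ form three pairs in involution.

A general element is not special. The sum of $\operatorname{diag}(1,2,3,-1,-2,-3)$ and a general central element of $\operatorname{Lie}M_1$ is regular and special. It remains to show that being special is a topological invariant of $X_{t^da}$.

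We claim that the polytopes of $X_{t^da}$ parallel to the span of the coroots of $M_1$ are, up to translation, exactly the polytopes of the $\SL_6$-fiber $X_{t^da_1}$. Choose opposite parabolic subgroups $M_1N^\pm$ and a character $\chi$ of $M_1$ which is strictly dominant for $M_1N^+$. Write $z=mno$ with $m\in M_1(F)$ and $n\in N^-(F)$. Then $\chi$ takes the value $\val\chi(m)$ at some vertex of $\Pi(z)$, while \eqref{eq:support} gives
\[
h_z(\chi)=\val\chi(m)-\val(n^{-1}v_\chi).
\]
If $\Pi(z)$ is parallel to the span of the coroots of $M_1$, then $\chi$ is constant on it, so $n^{-1}v_\chi$ is integral. The orbit map of $N^-$ through $v_\chi$ is a closed embedding. Hence $n\in N^-(\cO)$ and $z\in M_1(F)o$. After translation by $T(F)$, we may assume that $z\in\SL_6(F)o$. Such a point lies in $X_{t^da}$ if and only if it lies in $X_{t^da_1}$, and its polytopes for the two groups agree. This proves the claim.

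By \eqref{eq:max} and \eqref{eq:inv}, the polytopes of $X_{t^da_1}$ determine whether the eigenvalues of $a_1$ form three pairs in involution. This condition is invariant under the automorphisms of the root system $A_5$. By Theorem \ref{thm:poly} and Corollary \ref{cor:split}, a homeomorphism identifies polytopes through an automorphism of the coroot system of $G$. Such an automorphism permutes the Levi subsystems of type $A_5$. So a special element and a non-special one have non-homeomorphic fibers.
\end{proof}

\subsection{A rigid arrangement of lines}
For some arrangements, the involution relations determine all the lines.

\begin{theorem}\label{thm:AP}
Let $n\ge9$, and let $C$ be the union of the lines $y=jx$ for $1\le j\le n$. A finite union $C'$ of lines through the origin has $X(C')$ homeomorphic to $X(C)$ if and only if it is linearly equivalent to $C$.
\end{theorem}

\begin{proof}
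One direction is clear. For the other, change coordinates so that the set $J$ of slopes of $C$ is $\{-N,\dots,N\}$ or $\{-N,\dots,N+1\}$, with $N\ge4$. By Theorem \ref{thm:colength} and \eqref{eq:inv}, there is a bijection $\sigma$ from $J$ to the slopes of $C'$ which preserves the relation of being in involution. Hence, if a M\"obius involution exchanges at least two pairs in $J$, there is a unique \emph{induced} involution exchanging the images under $\sigma$ of all these pairs.

Let $\tau_c$ be induced by $j\mapsto c-j$. The map $\tau_1\tau_0$ sends $\sigma(j)$ to $\sigma(j+1)$ whenever $j\ne0$ and $j,j+1\in J$. The map $\tau_0\tau_{-1}$ does so for $j=0,1,2,3$. These M\"obius maps agree at three points, so they are equal. Thus the points $\sigma(j)$ are consecutive in an orbit of one M\"obius map. In a suitable coordinate, either $\sigma(j)=j$ for all $j$, or $\sigma(j)=u^j$ for all $j$ and some $u\in\CC^\times$.

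Suppose the second case holds. Compose the involutions induced by $j\mapsto-2/j$ and $j\mapsto-4/j$. We obtain a M\"obius map sending $u^j$ to $u^{2j}$ for $j=\pm1,\pm2$. But a M\"obius map agrees with the squaring map at no more than three points. So the first case holds.
\end{proof}

\section{The topological Torelli theorem}\label{s:torelli}

In this section, we reconstruct the equation of a germ from the colengths of Theorem \ref{thm:colength}.

\subsection{Main result}
Together with Theorem \ref{thm:colength}(1), the following statement proves Theorem \ref{intro:torelli}.

\begin{theorem}\label{thm:torelli}
Let $C$ be a reduced plane curve germ defined over $\overline\QQ$. There is a reduced germ $C^+\supset C$ such that, for every matching $\sigma$ between $C^+$ and a reduced germ $C'$, the subcurve $\sigma(C)\subset C'$ is isomorphic to a Galois conjugate of $C$.
\end{theorem}

\subsubsection{Outline of the proof}
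By finite determinacy, it suffices to recover an equation of $C$ in $S_k=S/\fm^k$ for a large $k$. We find a subquotient of $S$ which is free of rank three over $S_k$. Points of the associated projective plane are represented by plane curves, and collinearity becomes ideal membership. We put enough of these curves into $C^+$ to encode a computation of the equation of $C$. A matching preserves ideal membership, so the same computation takes place for $C'$.

\subsection{Proof of Theorem \ref{thm:torelli}}

\subsubsection{Construction of $C^+$}
A reduced power series of Milnor number $\mu$ is determined, up to an automorphism of $S$, by its class modulo $\fm^{\mu+2}$ \cite[Corollary I.2.24]{GLS}. We may therefore define $C$ by a polynomial $f\in\ZZ[\eta][x,y]$, where $\eta$ is an algebraic integer. Put $k=\mu+2$. The Galois conjugates of $f$ have the same Milnor number, so they too are determined modulo $\fm^k$.

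Let $p$ be the minimal polynomial of $\eta$. The expressions $f$ and $p(\eta)$ can be computed from $0,1,-1,\eta,x,y$ by finitely many operations
\[
(a,b,c)\longmapsto b+ac.
\]
Fix such computations. Let $\mathcal T\subset\ZZ[\eta][x,y]$ be the finite set consisting of these six elements and the results of all the steps.

Put $N=3k$ and
\[
e_1=x^{2k},\qquad e_2=x^ky^k,\qquad e_3=y^{2k}.
\]
We have $\fm^k(e_1,e_2,e_3)=\fm^N$. The relations among the $e_j$ are generated by $y^ke_1=x^ke_2$ and $y^ke_2=x^ke_3$, whose coefficients lie in $\fm^k$. Therefore
\begin{equation}\label{eq:free}
(e_1,e_2,e_3)/\fm^N\ \text{ is a free $S_k$-module with basis }e_1,e_2,e_3.
\end{equation}

Write $[a,b]=e_1+ae_2+be_3$. Let $\mathcal G$ be the following finite set of nonzero elements of $\fm$:
\[
x,\ y,\ f,\qquad xe_2,\ ye_2,\ fe_2,\qquad e_3,\qquad [a,b],\qquad e_2+ce_3\qquad(a,b,c\in\mathcal T).
\]
It contains $e_1$ and $e_2$. Let $\mathcal B$ be a set of representatives, up to units, of the irreducible factors in $S$ of the elements of $\mathcal G$. We take $x,y\in\mathcal B$.

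A \emph{copy} of $\beta\in\mathcal B$ is an irreducible element congruent to $\beta$ modulo $\fm^N$. There are infinitely many pairwise non-associate copies. Indeed, choose $\ell\in\{x,y\}$ not dividing $\beta$, and take $\beta+\varepsilon\ell^{j}$ with $j$ large and $\varepsilon\in\CC^\times$. These are irreducible by finite determinacy.

Let $C^+$ consist of the branches in $\mathcal B$ and finitely many copies of each, all defining distinct branches. A product of elements of $\mathcal B$ is \emph{represented} by a set of copies if the set contains one copy for each factor, counted with multiplicity. We take enough copies that any four elements of $\mathcal G$, together with all monomials of degree $N$, can be represented by pairwise disjoint sets. We fix disjoint sets representing the monomials, and call their members \emph{reserved}.

\subsubsection{Ideal membership}
Let $\sigma$ be a matching between $C^+$ and $C'$. For each branch $\beta$ of $C^+$, choose an equation $\beta'$ of $\sigma(\beta)$. Each $g\in\mathcal G$ is a unit times a product $\prod_{\beta\in\mathcal B}\beta^{n_\beta}$, and we put $g'=\prod_{\beta\in\mathcal B}(\beta')^{n_\beta}$. In particular, $f'$ is an equation of $\sigma(C)$.

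\begin{lemma}\label{lem:member}
The elements $x',y'$ generate $\fm$. For $g_0,\dots,g_r\in\mathcal G$ with $1\leq r\le3$, we have
\[
g_0\in(g_1,\dots,g_r)+\fm^N\iff g_0'\in(g_1',\dots,g_r')+\fm^N.
\]
\end{lemma}

\begin{proof}
A matching preserves intersection numbers, so $\dim S/(x',y')=1$. A copy of $x$ has intersection number one with $y$ and at least two with $x$. Its image is therefore smooth and tangent to $x'$. The same holds with $x$ and $y$ exchanged. By Nakayama's lemma, the products over the reserved sets generate $\fm^N$, both in $C^+$ and in $C'$.

Let $A_0,\dots,A_r$ be disjoint nonempty sets of unreserved branches. Apply Theorem \ref{thm:colength}(2) to the reserved sets together with $A_1,\dots,A_r$, and then again with $A_0$ included. Any reserved set satisfies the smoothness hypothesis. An element belongs to an ideal of finite colength exactly when adjoining it leaves the colength unchanged. Hence
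\begin{equation}\label{eq:member}
\prod_{\beta\in A_0}\beta\in\Big(\prod_{\beta\in A_j}\beta\Big)_{1\le j\le r}+\fm^N
\iff
\prod_{\beta\in A_0}\beta'\in\Big(\prod_{\beta\in A_j}\beta'\Big)_{1\le j\le r}+\fm^N.
\end{equation}

If $\tilde\beta$ is an unreserved copy of $\beta$, then \eqref{eq:member} shows that $\tilde\beta'$ and $\beta'$ generate the same ideal of the local ring $S/\fm^N$. So they differ there by a unit. The lemma follows by representing $g_0,\dots,g_r$ by disjoint sets of unreserved copies and applying \eqref{eq:member} once more.
\end{proof}

\subsubsection{Coordinatization}
The elements $e_j'$ are the monomials $e_j$ written in the coordinates $x',y'$. By \eqref{eq:free}, they form a basis of the $S_k$-module $E'=(e_1',e_2',e_3')/\fm^N$. We work in $E'$, and we use Lemma \ref{lem:member} to transfer each ideal membership stated below. The symbol $\sim$ denotes equality up to a unit.

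We have $[a,b]\in(e_1,e_2,e_3)$ and $e_1\in([a,b],e_2,e_3)$. Hence
\[
[a,b]'\sim e_1'+\varphi\,e_2'+\psi\,e_3'
\]
for unique $\varphi,\psi\in S_k$. Since $[a,b]\in([a,0],e_3)$, the coefficient $\varphi=\varphi(a)$ depends only on $a$. Similarly, $\psi=\psi(b)$ depends only on $b$. As $[0,0]=e_1$, we have $\varphi(0)=\psi(0)=0$.

Since $e_2\in(e_1,[1,0])$ and $e_3\in(e_1,[0,1])$, both $\varphi(1)$ and $\psi(1)$ are units. Multiplying $e_2'$ and $e_3'$ by units, we may assume that $\varphi(1)=\psi(1)=1$.

In the same way, $(e_2+ce_3,e_3)=(e_2,e_3)$ gives
\[
(e_2+ce_3)'\sim e_2'+\kappa(c)e_3'
\]
for a unique $\kappa(c)\in S_k$.

Suppose that $a$, $b$, $c$ and $b+ac$ lie in $\mathcal T$. We have
\[
[a,b+ac]=[0,b]+a(e_2+ce_3).
\]
So $e_1'+\varphi(a)e_2'+\psi(b+ac)e_3'$ is an $S_k$-linear combination of $e_1'+\psi(b)e_3'$ and $e_2'+\kappa(c)e_3'$. Comparing coefficients gives
\[
\psi(b+ac)=\psi(b)+\varphi(a)\kappa(c).
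\]
Taking $(a,b)=(1,0)$ shows that $\kappa=\psi$. Taking $(b,c)=(0,1)$ then shows that $\varphi=\psi$. We have obtained a map $\varphi:\mathcal T\to S_k$ such that
\begin{equation}\label{eq:hom}
\varphi(0)=0,\qquad\varphi(1)=1,\qquad\varphi(b+ac)=\varphi(b)+\varphi(a)\varphi(c)
\end{equation}
whenever all the arguments lie in $\mathcal T$. In particular, $\varphi(-1)=-1$.

\subsubsection{Recovering the equation}
For $a\in\{x,y,f\}$ we have $(e_1,[a,0])=(e_1,ae_2)$. Hence $e_1',\varphi(a)e_2'$ and $e_1',a'e_2'$ span the same submodule of $E'$. Therefore
\begin{equation}\label{eq:same}
\varphi(x)\sim x',\qquad\varphi(y)\sim y',\qquad\varphi(f)\sim f'\qquad\text{in }S_k.
\end{equation}
Since $k\ge2$, lifts $\tilde x,\tilde y\in S$ of $\varphi(x),\varphi(y)$ are coordinates.

Apply \eqref{eq:hom} along the chosen computation of $p(\eta)=0$. It gives $p(\varphi(\eta))=0$. The roots of $p$ are simple and $S_k$ is a local $\CC$-algebra, so $\varphi(\eta)$ is a complex root of $p$. Let $f^\tau$ be the corresponding Galois conjugate of $f$. Applying \eqref{eq:hom} along the computation of $f$, and using \eqref{eq:same}, we find a unit $u\in S$ such that
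\[
uf'\equiv f^\tau(\tilde x,\tilde y)\pmod{\fm^k}.
\]
By the choice of $k$, the germ $\sigma(C)=\{f'=0\}$ is isomorphic to $\{f^\tau=0\}$. \qed

\section{Vanishing cycles for plane branches}\label{s:branch}

In this section, we show that topological local triviality also fails on an elliptic stratum. We pass to a relative Hilbert scheme and compute a limit of conormal vectors there.

\subsection{Main result}
Put $f_s=y^{14}-x^{15}+sx^9y^6$ and $t=x$. Let $\g_s\in\mathfrak{sl}_{14}(\cO)$ be the companion matrix of $f_s$. Since $\frac9{15}+\frac6{14}>1$, the eigenvalues of $\g_s$ have leading terms $\zeta t^{15/14}$ with $\zeta^{14}=1$. Thus the root valuation datum is independent of $s$: the monodromy is a $14$-cycle and all root valuations equal $15/14$. Let
\[
\mathcal X=\{(z,s)\in\Gr\times\AA^1\mid z\in X_{\g_s}\}.
\]

\begin{theorem}\label{thm:branch}
The complex of vanishing cycles $\phi_s\QQ_{\mathcal X}$ is nonzero. Hence $\mathcal X\to\AA^1$ is not topologically trivial over any neighborhood of $0$.
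\end{theorem}

We use the following case of \cite[Theorem 3.4]{Mas}. \emph{Let $H$ be an analytic subset of a complex manifold, and let $s$ be a holomorphic function on the manifold vanishing at $p\in H$. If $ds(p)$ is a limit of conormal vectors to $H$ at smooth points tending to $p$, then $p$ lies in the support of $\phi_s\QQ_H$.}

\subsection{Proof of Theorem \ref{thm:branch}}

\subsubsection{Reduction to a Hilbert scheme}
Let $\overline C_s\subset\PP^2$ be the closure of $\{f_s=0\}$. It is an integral curve of degree $15$. Its arithmetic genus $91$ equals the $\delta$-invariant at the origin, so it is rational and has no other singular point. Let $\mathcal J\to\AA^1$ be the relative compactified Jacobian of these curves.

Gluing a lattice to the structure sheaf away from the origin defines a continuous map $\mathcal X\to\mathcal J$ over $\AA^1$. It is bijective on each fiber \cite{Lau}. The conductor of the branch has constant length, so all the fibers $X_{\g_s}$ lie in one Schubert variety. Thus $\mathcal X$ is proper over $\AA^1$, and the map is a homeomorphism.

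Let
\[
H=\{(Z,s)\in\Hilb^{35}(\AA^2)\times\AA^1\mid f_s\in I_Z\}.
\]
For large $m$, the Abel map from the relative Hilbert scheme of $m$ points on $\overline C_s$ to $\mathcal J$ is smooth \cite[Theorem 8.4]{AK}. Consider the union of a subscheme $Z$ of length $35$ at the origin with $m-35$ distinct smooth points of $\overline C_0$. Near this union, the relative Hilbert scheme is the product of a neighborhood of $(Z,0)$ in $H$ with a polydisc. Vanishing cycles commute with smooth pullback. It therefore suffices to find such a point $(Z,0)$ in the support of $\phi_s\QQ_H$.

\subsubsection{A limit of conormal vectors}
For $\varepsilon\in\CC$, let $Z_\varepsilon$ be defined by
\[
I_\varepsilon=(x^5-\varepsilon^2,\ y^7-\varepsilon^3).
\]
This is a flat family of subschemes of length $35$ on $\{f_0=0\}$. For $\varepsilon\neq0$ it consists of distinct smooth points, so $(Z_\varepsilon,0)$ is a smooth point of $H$.

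For $Z$ near $Z_0$ in the smooth variety $\Hilb^{35}(\AA^2)$, the monomials $x^iy^j$ with $i<5$ and $j<7$ form a basis of $\CC[x,y]/I_Z$. For a polynomial $g$, let $c_g(Z)$ be the coefficient of $x^4y^6$ in its class. The holomorphic function
\[
\Xi(Z,s)=c_{f_0}(Z)+s\,c_{x^9y^6}(Z)
\]
vanishes on $H$. Hence $d\Xi$ is conormal to $H$ at $(Z_\varepsilon,0)$ for small $\varepsilon\ne0$.

We compute this differential. First, $c_{x^9y^6}(Z_\varepsilon)=\varepsilon^2$. Next, a tangent vector at $Z_\varepsilon$ is a module homomorphism $\nu:I_\varepsilon\to\CC[x,y]/I_\varepsilon$. For $g\in I_\varepsilon$, the derivative of $c_g$ along $\nu$ is, up to a sign independent of $g$, the coefficient of $x^4y^6$ in $\nu(g)$. The identity
\[
f_0=(y^7+\varepsilon^3)(y^7-\varepsilon^3)-(x^{10}+\varepsilon^2x^5+\varepsilon^4)(x^5-\varepsilon^2)
\]
gives $\nu(f_0)=2\varepsilon^3\nu(y^7-\varepsilon^3)-3\varepsilon^4\nu(x^5-\varepsilon^2)$. Consequently,
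\[
d\Xi=\varepsilon^2\,ds+2\varepsilon^3\,dc_{y^7}-3\varepsilon^4\,dc_{x^5}\qquad\text{at }(Z_\varepsilon,0).
\]
The functions $c_{y^7}$ and $c_{x^5}$ are holomorphic near $Z_0$. So $\varepsilon^{-2}d\Xi$ tends to $ds$ as $\varepsilon\to0$. By Massey's theorem, $(Z_0,0)$ lies in the support of $\phi_s\QQ_H$.

This proves the first assertion. The second follows because the constant sheaf on a topologically trivial family has no vanishing cycles. \qed

\end{document}
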